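\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Rl}{\mathbb{R}}
\newcommand{\Zl}{\mathbb{Z}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\te}{\theta}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{On the Violation of Bell's Inequalities\\ by the Vacuum at Large Distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The vacuum is shown to violate the CHSH inequality between two opposite wedges at any distance, in every quantum field theory with wedge duality and a unique vacuum. This answers a question of Verch. For the massive free scalar field, large double cones therefore exhibit a violation however far apart they are, whereas for double cones of fixed size all violation is shown to cease at a finite distance. The proofs rest on the action of modular operators as imaginary boosts and on nuclearity estimates in Fock space.
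\end{abstract}

\section{Introduction}

The vacuum of a relativistic quantum field theory is correlated over all spacelike distances, and one would like to know how far the non-classical part of these correlations reaches. The standard test is the inequality of Clauser, Horne, Shimony and Holt \cite{CHSH}. Let $\A,\B$ be commuting von Neumann algebras and $\omega$ a state. Consider effects, {\em i.e.} operators between $0$ and $1$, $A_0,A_1\in\A$ and $B_0,B_1\in\B$, and write $\hat A=1-2A$. Then
\begin{equation}\label{chsh}
\omega\big(\hat A_0\hat B_0+\hat A_0\hat B_1+\hat A_1\hat B_0-\hat A_1\hat B_1\big)=2-4S,
\end{equation}
where
\begin{equation}\label{S}
S:=\omega\big(A_0(1-B_1)\big)+\omega\big((1-A_1)B_0\big)+\omega(A_1B_1)-\omega(A_0B_0).
\end{equation}
So the CHSH inequality reads $S\ge0$ \cite{CH}. We say that $\omega$ {\em violates} it for $(\A,\B)$ if $S<0$ for some choice of effects.

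Summers and Werner proved that the violation in the vacuum is maximal for two complementary wedges. They also showed that in massive theories its size decays at least exponentially when the regions are moved apart \cite{SW1,SW2}. Their bound does not tell whether the violation ever becomes zero. Verch asked in 2002 whether some violation is possible for regions arbitrarily far apart, proposing the massive free scalar field as a test case. The question is Problem 12 in the collection \cite{KW}.

Several weaker properties are known to persist at all distances. The vacuum is not separable, and Bell correlated vector states are dense \cite{HC}. The vacuum fails the partial transpose criterion and is distillable \cite{VW}. Closest to the question is the work of Reznik, Retzker and Silman \cite{RRS}, in which two distant detectors violate the inequality after a local filtering. That violation is conditional on a rare event. To our knowledge, it has remained undecided whether the vacuum itself gives $S<0$ at large distances.

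In the present article we settle this question, and find that the answer depends on the size of the regions. Two opposite wedges exhibit a violation at {\em every} distance, in any theory with wedge duality and a unique vacuum (Theorem \ref{wedge}). The same then holds for sufficiently large double cones. On the other hand, for two double cones of fixed size in the massive free scalar theory, the inequality holds {\em exactly} beyond a finite distance (Theorem \ref{free}).

Our tools come from Lechner's existence proof for local observables in a factorizing model \cite{Le}. That proof studies the map
\begin{equation}\label{Xi}
\Xi(X):=\Delta^{1/4}X\Omega
\end{equation}
of Buchholz, D'Antoni and Longo \cite{BDL}. Here $\Delta$ is the modular operator of a wedge, which acts as an imaginary boost, and $X$ is localized in a smaller wedge. Following \cite{BW,BJ}, it expresses Fock space coefficients by iterated derivations, and so reduces a nuclearity estimate to a summability condition on the one-particle space.

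Both ingredients bear on Bell's inequality. The correlations between a wedge and its mirror image are scalar products of the vectors \eqref{Xi}. Imaginary boosts then allow us to set up in the vacuum a version of the arguments of Hardy \cite{Ha} and Eberhard \cite{Eb} for weakly entangled states. For bounded regions, we use iterated derivations to expand the vacuum around a product state and conversely. Nuclear decompositions have been used before to bound entanglement measures \cite{HS}. An estimate in norm cannot exclude a small violation, however, and we need one which also controls arbitrarily rare events.

Wedges are treated in section two. Section three contains the nuclearity estimate in a general Fock space setting, and section four applies it to the free field. Some remaining questions are listed in the Conclusions.

\section{Bell Correlations Between Distant Wedges}

We work in the following setting. Let $U(x)=e^{i(x_0H-x_1P)}$ be a strongly continuous unitary representation of $\Rl^2$ on a Hilbert space $\Hil$, $\dim\Hil>1$. We assume that $H\ge|P|$ and that $\ker H$ is spanned by a unit vector $\Omega$, and write $\omega=\langle\Omega,\,\cdot\,\Omega\rangle$. Let $\M$ be a von Neumann algebra which has $\Omega$ as a cyclic and separating vector and satisfies
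\[
U(x)\M U(x)^*\subset\M\qquad\text{for }x_1\ge|x_0|.
\]
Put $T_s:=U(0,s)$ and $\M_s:=T_s\M T_s^*$. (In the applications, $\M$ belongs to the right wedge and $\M'$ to the left one. In higher dimensions, $U$ is the restriction of the translations to the $(x_0,x_1)$-plane.)

\begin{theorem}\label{wedge}
For every $R>0$, the state $\omega$ violates the CHSH inequality for $\A:=(\M_{-R})'$ and $\B:=\M_R$.
\end{theorem}

No assumption on the mass spectrum or on the interaction is made. The theorem covers free fields \cite{Ar}, theories satisfying wedge duality by the Bisognano--Wichmann theorem \cite{BiWi}, and the factorizing models of \cite{Le,AL}.

\begin{corollary}\label{cones}
Suppose that $\A$ and $\B$ are each generated by the algebras of an increasing sequence of double cones in the corresponding wedge. Then $\omega$ violates the CHSH inequality for a pair of these double cones, which have distance at least $2R$.
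\end{corollary}

This follows from Kaplansky's density theorem, since \eqref{S} is strongly continuous on effects. We turn to the proof of Theorem \ref{wedge}.

Let $J$ and $\Delta=e^{-2\pi K}$ be the modular objects of $(\M,\Omega)$. Borchers' theorem \cite{Bo} states that
\[
e^{i\te K}U(x)e^{-i\te K}=U(\Lambda_\te x),\qquad JU(x)J=U(-x),
\]
where $\Lambda_\te x=(x_0\cosh\te+x_1\sinh\te,\;x_0\sinh\te+x_1\cosh\te)$. Hence $\M_s$ has modular conjugation $JT_{-2s}$ and modular operator $e^{-2\pi K_s}$, where $K_s:=T_sKT_s^*$, and
\begin{equation}\label{Ks}
e^{i\te K_s}=U\big((s'-s)(\sinh\te,\cosh\te-1)\big)\,e^{i\te K_{s'}}.
\end{equation}
The map $j(X):=JXJ$ takes $\B$ onto $\A$. The automorphisms $\sigma_\te:={\rm Ad}\,e^{i\te K_R}$ of $\B$ satisfy
\begin{equation}\label{loc}
\sigma_\te(\M_{R+l})\subset\M_{R+le^{-|\te|}},\qquad l\ge0 .
\end{equation}

We record two properties of the map \eqref{Xi}. For $X\in\B$,
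\begin{equation}\label{gram}
\omega(j(X)X)=\|\Xi(X)\|^2=\|\Xi(X^*)\|^2,\qquad
\Xi(X)=e^{-RH}T_R^*\,e^{-\pi K_R/2}X\Omega .
\end{equation}
The first follows from $JX^*\Omega=\Delta^{1/2}X\Omega$. For the second, write $X\Omega=T_RX_0\Omega$ with $X_0\in\M$, and continue
\[
e^{i\te K}T_RX_0\Omega=U(R\sinh\te,R\cosh\te)\,e^{i\te K}X_0\Omega
\]
analytically to $\te=i\pi/2$.

By the Reeh--Schlieder property, a rare event in $\A$ can make a prescribed event in $\B$ almost certain \cite{Re}. The following Lemma provides such events together with control over their probabilities. Its operators $v,w$ should be thought of as annihilating an excitation located at depth $s$ inside the wedge. We write $O(s^{-\infty})$ for numbers or vectors which decay faster than any power as $s\to\infty$.

\begin{lemma}\label{ops}
Fix $R>0$. There is $c>0$ such that for all large $s$ there exist $0<\eps\le e^{-\pi\sqrt s}$ and $v,w,u\in\B$ with $\|v\|\le1$, $\|w\|\le s$, $\|u\|\le\exp(4s^{1/20})$, and
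\begin{align}
\|\Xi(v)\|^2&\ge c\,\eps\,s^{-2},\label{i}\\
v\Omega&=\eps\,\big(Jw^*\Omega+O(s^{-\infty})\big),\label{ii}\\
w\Omega&=\eps\,\big(Ju\Omega+O(s^{-\infty})\big).\label{iii}
\end{align}
\end{lemma}

\begin{proof}
Let $\nu$ be a real parameter, to be chosen below, and $\eps:=e^{-\pi\nu}$. All constants are independent of $s$ and $\nu$. For $X\in\B$ and an integrable function $F$, put
\[
X[F]:=\int F(\te)e^{-i\nu\te}\sigma_\te(X)\,d\te\in\B .
\]
Then $X[F]\Omega=\hat F(K_R-\nu)X\Omega$, where $\hat F(k)=\int F(\te)e^{ik\te}d\te$. Suppose that $F$ is entire and rapidly decreasing in the strip $|{\rm Im}\,\te|\le\pi$, and let $F_b(\te):=F(\te-ib)$, $0\le b\le\pi$. A shift of contour gives $\hat F_b(k)=e^{-bk}\hat F(k)$. With the notation $X^\flat:=T_{-2R}XT_{2R}$, we obtain
\begin{equation}\label{flip}
X[F]^*\Omega=JT_{-2R}\,e^{-\pi K_R}X[F]\Omega=\eps\,J\,X[F_\pi]^\flat\,\Omega .
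\end{equation}
From now on $F(\te):=\exp(1-\cosh(\te/3))$. Then $F(0)=1$, and for real $\te$
\begin{equation}\label{decay}
|F_b(\te)|\le\exp\big(1-\tfrac14e^{|\te|/3}\big).
\end{equation}

Choose $z\in\M$ with $\omega(z)=0$, $z\Omega\ne0$, $\|z\|\,\|F\|_1\le1$ and $z\Omega\in{\rm dom}\,H^n$ for all $n$. Such an operator is obtained by averaging translates of a non-zero element of $\M\cap\ker\omega$ with a test function supported in the right wedge, close to the origin. Let
\[
z_s:=T_{R+s}zT_{R+s}^*\in\M_{R+s},\qquad v:=z_s[F]^* .
\]

We first choose $\nu$ such that \eqref{i} holds. By \eqref{gram},
\[
\|\Xi(v)\|^2=\eps\,g_s(\nu),\qquad g_s(\nu):=\|e^{-RH}\hat F_{\pi/2}(K_R-\nu)z_s\Omega\|^2 .
\]
Translations commute with $H$, so Plancherel's theorem and \eqref{Ks} give
\[
\int g_s(\nu)\,d\nu=2\pi\int|F_{\pi/2}(\te)|^2\,\|e^{-RH}e^{i\te K}z\Omega\|^2\,d\te=:2c>0,
\]
independently of $s$. Let $\mu_s$ be the spectral measure of $K_R$ in the vector $z_s\Omega$. By \eqref{Ks},
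\[
\int e^{itk/s}d\mu_s(k)=\langle z\Omega,e^{itK_{-s}/s}z\Omega\rangle\longrightarrow\langle z\Omega,e^{itH}z\Omega\rangle\qquad(s\to\infty).
\]
The spectral measure of $H$ in $z\Omega$ is carried by $(0,\infty)$. Hence the mass of $\mu_s$ outside $[2\sqrt s,s^2/2]$ tends to zero. Since $g_s(\nu)\le\int|\hat F_{\pi/2}(k-\nu)|^2d\mu_s(k)$, the integral of $g_s$ outside $[\sqrt s,s^2]$ tends to zero as well. For large $s$ we can therefore fix $\nu\in[\sqrt s,s^2]$ with $g_s(\nu)\ge cs^{-2}$.

Next we construct $w$. According to \eqref{flip}, $v\Omega=\eps Jy\Omega$ with $y:=z_s[F_\pi]^\flat$. Let $y_0$ be defined like $y$, but with the integral restricted to $|\te|\le\frac12\log s$. By \eqref{loc} and \eqref{decay}, for large $s$,
\[
y_0\in\M_{R+\sqrt s/2},\qquad\|y_0\|\le C,\qquad\|y-y_0\|=O(s^{-\infty}).
\]
Put
\[
L:=s^{1/20},\qquad G(\te):=F(\te)\,\frac{\sin L\te}{\pi\te},\qquad w:=y_0[G]^* .
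\]
Then $\|w\|\le CL\le s$. We have $\hat G(k)=\frac1{2\pi}\int_{k-L}^{k+L}\hat F$, where $\hat F$ is a Schwartz function with integral $2\pi$. So $\hat G$ is bounded uniformly in $L$, and $|1-\hat G(k)|\le C_nL^{-n}(1+|k|)^n$ for every $n$. As $w^*\Omega=\hat G(K_R-\nu)y_0\Omega$, the relation \eqref{ii} follows once we know that
\begin{equation}\label{mom}
\|(K_R-\nu)^ny\Omega\|\le C_n .
\end{equation}
To see this, write $y\Omega=\hat F_\pi(K_{-R}-\nu)T_{s-R}z\Omega$ and use \eqref{Ks}:
\[
e^{i\te(K_R-\nu)}y\Omega=U\big(-2R(\sinh\te,\cosh\te-1)\big)\int F_\pi(\te'-\te)\,e^{i\te'(K_{-R}-\nu)}T_{s-R}z\Omega\,d\te' .
\]
Here $\|H^ne^{i\te'K_{-R}}T_{s-R}z\Omega\|\le e^{n|\te'|}\|H^nz\Omega\|$, and all derivatives of $F_\pi$ decay faster than exponentially. Thus the right hand side is smooth in $\te$, with derivatives at $\te=0$ bounded uniformly in $s$ and $\nu$. This proves \eqref{mom}.

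Finally, \eqref{flip} gives $w\Omega=\eps J\,y_0[G_\pi]^\flat\,\Omega$, and $|G_\pi|\le e^{\pi L}|F_\pi|$. Let $u$ be defined like $y_0[G_\pi]^\flat$, but with the integral restricted to $|\te|\le\frac14\log s$. By \eqref{loc}, $u\in\M_{s^{1/4}/2-R}\subset\B$ for large $s$, and $\|u\|\le Ce^{\pi L}\le e^{4L}$. By \eqref{decay}, the omitted part has norm at most $C\exp(\pi s^{1/20}-\frac15s^{1/12})=O(s^{-\infty})$. This is \eqref{iii}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wedge}]
With the operators of Lemma \ref{ops}, define
\[
Y:=j(w)\big(1-\sqrt\eps\,j(u)\big)\in\A,\qquad Z:=w+\sqrt\eps\cdot1\in\B .
\]
The corrections of order $\sqrt\eps$ are chosen such that the leading terms in $YZ\Omega$ cancel:
\[
YZ\Omega=j(w)\big(w\Omega-\eps\,j(u)\Omega\big)+\sqrt\eps\,j(w)\Omega-\sqrt\eps\,j(w)j(u)\,w\Omega .
\]
By \eqref{iii}, $\|j(w)\Omega\|=\|w\Omega\|\le\eps(\|u\|+1)$ for large $s$. Moreover, $\sqrt\eps\,s\,(\|u\|+1)^2=O(s^{-\infty})$. Together with \eqref{iii}, this gives
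\begin{equation}\label{cancel}
\|YZ\Omega\|=\eps\cdot O(s^{-\infty}).
\end{equation}

Let $B_0:=v^*v$ and $A_0:=j(B_0)$. Let $A_1$ and $B_1$ be the spectral projections of $Y^*Y$ and $Z^*Z$ for the interval $(s^{-6},\infty)$. Since $A_1B_1\le s^{12}\,Y^*Y\,Z^*Z$, \eqref{cancel} yields
\[
\omega(A_1B_1)=\eps^2\cdot O(s^{-\infty}).
\]
The operators $(1-A_1)Y^*$ and $(1-B_1)Z^*$ have norm at most $s^{-3}$. So $(1-A_1)j(w)^*$ and $(1-B_1)w^*$ have norm at most $s^{-3}+O(s^{-\infty})$. Using \eqref{ii} and $j(v)\Omega=Jv\Omega$, we find for large $s$
\begin{align*}
\omega\big((1-A_1)B_0\big)&=\|(1-A_1)v\Omega\|^2\le4\eps^2s^{-6},\\
\omega\big(A_0(1-B_1)\big)&=\|(1-B_1)j(v)\Omega\|^2\le4\eps^2s^{-6}.
\end{align*}
On the other hand, \eqref{gram} and \eqref{i} imply
\[
\omega(A_0B_0)=\|j(v)v\Omega\|^2\ge\omega(j(v)v)^2\ge c^2\eps^2s^{-4}.
\]
Hence $S\le\eps^2(9s^{-6}-c^2s^{-4})<0$ for large $s$.
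\end{proof}

\section{Nuclear Perturbations of the Fock Vacuum}

We now prepare the analysis of bounded regions. Let $\K$ be a complex Hilbert space, with scalar product linear in the second argument. Consider the symmetric Fock space over $\K$ with vacuum $\Omega$ and vacuum state $\omega$, and the operators
\[
\phi(f):=a^*(f)+a(f),\qquad W(f):=e^{i\phi(f)},\qquad f\in\K .
\]
For a real subspace $\LL\subset\K$, let $\A(\LL):=\{W(f):f\in\LL\}''$. Its symplectic complement is $\LL':=\{g\in\K:{\rm Im}\langle g,f\rangle=0\text{ for all }f\in\LL\}$.

Vectors in $\LL'+i\LL'$ can be created from the vacuum without disturbing $\A(\LL)$. We measure how well other vectors are approximated by them.

\begin{definition}
For $w\in\LL'+i\LL'$, let $\|w\|_\LL$ be the infimum of $\|w'\|+\|w''\|$ over all decompositions $w=w'+iw''$ with $w',w''\in\LL'$. For $\xi\in\K$, let
\[
\tn\xi:=\inf\Big\{\sum_k\|w_k\|_\LL^{15/16}\|w_k\|^{1/16}\;:\;\xi=\sum_kw_k,\ w_k\in\LL'+i\LL'\Big\}\in[0,\infty].
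\]
A functional $\ell(f)=\langle\xi,f\rangle+\langle f,\eta\rangle$ on $\LL$, given by a pair $\xi,\eta\in\K$, is assigned the size $\tn\ell:=\tn\xi+\tn\eta$.
\end{definition}

Note that $\|\xi\|\le\tn\xi$, and that $\tn\cdot$ is homogeneous and subadditive.

\begin{proposition}\label{nuc}
Let $q(f)=\sum_i\ell_i(f)\ell_i'(f)$, $f\in\LL$, and assume that
\[
N:=\sum_i\tn{\ell_i}\,\tn{\ell_i'}\le10^{-4}.
\]
Then there is a normal functional $\omega_q$ on $\A(\LL)$ with $\omega_q(W(f))=e^{q(f)}\omega(W(f))$ for $f\in\LL$. For every effect $E\in\A(\LL)$,
\begin{equation}\label{rel}
|\omega_q(E)-\omega(E)|\le2\cdot10^4\,N\,\omega(E)^{7/8}.
\end{equation}
\end{proposition}

The hypothesis takes the place of the one-particle trace class conditions in \cite{BJ,Le}. Strengthening the Hilbert norm to $\tn\cdot$ produces the factor $\omega(E)^{7/8}$, which comes from the following Lemma. There $a^\#$ stands for either $a$ or $a^*$.

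\begin{lemma}\label{prod}
For every effect $E\in\A(\LL)$ and all $\xi_1,\dots,\xi_n\in\K$ with $\tn{\xi_i}<\infty$,
\[
\|E^{1/2}a^\#(\xi_1)\cdots a^\#(\xi_n)\Omega\|\le(16\sqrt n)^n\,\omega(E)^{7/16}\prod_{i=1}^n\tn{\xi_i}.
\]
\end{lemma}

\begin{proof}
Consider first $\Psi=a^*(w_1)\cdots a^*(w_n)\Omega$ with $w_i\in\LL'$. Then $\Psi=Q\Omega$, where $Q$ is the Wick product of $\phi(w_1),\dots,\phi(w_n)$. Every polynomial $Q'$ in these fields commutes with $W(f)$, $f\in\LL$. By weak continuity, it also commutes with $E$ as a form on vectors of finite particle number. Hence
\[
\|E^{1/2}Q'\Omega\|^2=\langle\Omega,E\,Q'^*Q'\Omega\rangle\le\omega(E)^{1/2}\,\|E^{1/2}Q'^*Q'\Omega\| .
\]
Applying this four times, we get
\[
\|E^{1/2}\Psi\|\le\omega(E)^{15/32}\|(Q^*Q)^8\Omega\|^{1/16}\le\omega(E)^{15/32}(8\sqrt n)^n\prod_i\|w_i\| .
\]
For the last step, expand $(Q^*Q)^8$ into $2^{16n}$ monomials and note that at most $16n$ particles occur.

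By multilinearity, the same bound holds for $w_i\in\LL'+i\LL'$, with $\|w_i\|_\LL$ in place of $\|w_i\|$. We also have $\|E^{1/2}\Psi\|\le n^{n/2}\prod_i\|w_i\|$. Take the geometric mean of these two bounds with weights $\frac{15}{16}$ and $\frac1{16}$, and observe that $\frac{15}{32}\cdot\frac{15}{16}>\frac7{16}$. Summing over decompositions of the $\xi_i$ then proves the claim for creation operators only, with $8$ in place of $16$.

A general product is reduced to this case by Wick's theorem. There are at most $2^n$ choices for the set of contracted indices, and at most $n^p$ pairings of such a set if it has $2p$ elements. Each contraction is bounded by $\|\xi_i\|\|\xi_k\|\le\tn{\xi_i}\,\tn{\xi_k}$. As $n^p(8\sqrt n)^{n-2p}\le(8\sqrt n)^n$, the Lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nuc}]
To a functional $\ell$ given by $\xi,\eta$ we associate the derivation
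\[
\delta_\ell(X):=-i\big([a(\xi),X]+[X,a^*(\eta)]\big).
\]
The canonical commutation relations imply $\delta_\ell(W(f))=\ell(f)W(f)$. For arbitrary $X\in\A(\LL)$, we define $\omega(\delta_{\ell_1}\cdots\delta_{\ell_n}X)$ by expanding all commutators and letting the $a^\#$ act on the two vacuum vectors. The result is a sum of $4^n$ terms $\langle\Psi,X\Psi'\rangle$, with vectors of the form treated in Lemma \ref{prod} containing $n$ factors altogether. It is thus a normal functional of $X$, and
\[
|\omega(\delta_{\ell_1}\cdots\delta_{\ell_n}E)|\le(32\sqrt n)^n\,\omega(E)^{7/8}\prod_{i=1}^n\tn{\ell_i}.
\]
Its norm obeys the same bound without the factor $\omega(E)^{7/8}$. Now put
\[
\omega_q(X):=\sum_{n=0}^\infty\frac1{n!}\sum_{i_1,\dots,i_n}\omega\big(\delta_{\ell_{i_1}}\delta_{\ell'_{i_1}}\cdots\delta_{\ell_{i_n}}\delta_{\ell'_{i_n}}X\big).
\]
The term of order $n$ has norm at most $(2048\,nN)^n/n!\le(2048\,eN)^n$, and $2048\,eN<0.6$. So the series converges in the predual of $\A(\LL)$, and on $W(f)$ it sums to $e^{q(f)}\omega(W(f))$. Summing the bounds for $n\ge1$ with the factor $\omega(E)^{7/8}$ gives \eqref{rel}.
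\end{proof}

\section{Application to the Free Field}

Consider the free scalar field of mass $m>0$ in $d\ge1$ space dimensions. Its one-particle space is $\K=L^2(\Rl^d)$, with Hamiltonian $\varpi=(-\nabla^2+m^2)^{1/2}$. For $x_*\in\Rl^d$ and $r>0$, let $\LL(x_*,r)$ be the real space of all vectors
\begin{equation}\label{data}
f=(2\varpi)^{-1/2}(f_0+i\varpi f_1),
\end{equation}
where $f_0,f_1$ are real test functions supported in the open ball of radius $r$ around $x_*$. Then $\A(\LL(x_*,r))$ is the algebra of the double cone over this ball. The wedge algebras satisfy duality and are generated by double cone algebras \cite{Ar}, so Corollary \ref{cones} applies. At every distance, sufficiently large double cones thus exhibit a violation. The next result shows that their size has to grow with the distance.

\begin{theorem}\label{free}
For every $r>0$ there is $R_0<\infty$ such that for $|x_*|\ge R_0$, the vacuum satisfies the CHSH inequality for all effects in $\A(\LL(0,r))$ and $\A(\LL(x_*,r))$.
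\end{theorem}

We shall verify the hypothesis of the following elementary Lemma. It is a two-sided bound of the kind known for classical Gaussian measures from hypercontractivity and its reverse \cite{Ne,Bor}.

\begin{lemma}\label{elem}
Let $\A,\B$ be commuting von Neumann algebras and $\omega$ a state such that for all effects $A\in\A$, $B\in\B$,
\begin{equation}\label{two}
|\omega(AB)-\omega(A)\omega(B)|\le10^{-3}\min\{\omega(AB),\,\omega(A)\omega(B)\}^{7/8}.
\end{equation}
Then $\omega$ does not violate the CHSH inequality for $(\A,\B)$.
\end{lemma}

\begin{proof}
Suppose that \eqref{chsh} exceeds $2$. Replacing some of the effects by their complements, we can arrange that $\alpha_i:=\omega(A_i)$ and $\beta_i:=\omega(B_i)$ are all at most $\frac12$. The operator in \eqref{chsh} then becomes $\sum_{i,k}\pm\hat A_i\hat B_k$, with one or three minus signs. By \eqref{two}, its expectation differs by at most $0.016$ from the value for four independent $\pm1$-valued variables with the same means.

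These variables are all equal to $+1$ with probability at least $\frac1{16}$. In the case of three minus signs, the independent value would therefore be at most $2-\frac14$, which is impossible. So there is one minus sign. After relabelling, we have $S<0$ in \eqref{S} and $\alpha_i,\beta_i\le\frac12$. By the symmetry between $\A$ and $\B$, we may assume $\alpha_0\ge\beta_0$.

Comparing $S$ with its independent value, we obtain
\[
0.004\ge\alpha_0(1-\beta_1)+(1-\alpha_1)\beta_0+\alpha_1\beta_1-\alpha_0\beta_0\ge\tfrac14(\alpha_0+\beta_0),
\]
so $\alpha_0\le0.016$. Moreover, \eqref{two} gives
\[
\tfrac12\alpha_0\le\alpha_0(1-\beta_1)\le2\,\omega\big(A_0(1-B_1)\big)^{7/8},\qquad\omega(A_0B_0)\le2\alpha_0^{7/4}.
\]
Since $S<0$ requires $\omega(A_0(1-B_1))<\omega(A_0B_0)$, we get $(\alpha_0/4)^{8/7}<2\alpha_0^{7/4}$. This implies $\alpha_0^{17/28}>0.1$, contradicting $\alpha_0\le0.016$.
\end{proof}

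Write $\LL_1:=\LL(0,r)$, $\LL_2:=\LL(x_*,r)$ and $\LL:=\LL_1+\LL_2$. We shall express the correlations between the two balls by Euclidean fields on two large shells surrounding them. Points of Euclidean space are denoted by $X=(\tau,x)\in\Rl^{1+d}$. Put $X_*:=(0,x_*)$ and $\rho:=e^{14}\sqrt{5d}\;r$. For a test function $h$ on $\Rl^{1+d}$, let
\[
\xi(h):=\int_0^\infty(2\varpi)^{-1/2}e^{-\tau\varpi}h(\tau,\cdot)\,d\tau\in\K .
\]

\begin{lemma}\label{one}
Let $|x_*|>r+3\rho(1+e^{13})$, and let $h$ be supported in the shell $\rho/2<|X|<3\rho$ or in its translate by $X_*$. Then, with respect to $\LL$,
\[
\tn{\xi(h)}\le C\|h\|_{C^{d+1}},
\]
where $C$ does not depend on $x_*$.
\end{lemma}

\begin{proof}
By symmetry it suffices to consider the shell around the origin. Its closure is covered by the $d$ open sets $\tau^2+x_i^2>\rho^2/5d$. Using a partition of unity, we may assume that $h$ is supported in one of them, say $i=1$.

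Write $x=(x_1,x_\perp)$ and introduce the rapidity $\beta$ by $p_1=\mu\sinh\beta$, where $\mu=(m^2+p_\perp^2)^{1/2}$. This identifies $\K$ with $L^2(d\beta\,dp_\perp)$. The vector $(2\varpi)^{-1/2}u$ has the wave function $2^{-1/2}\tilde u(\mu\sinh\beta,p_\perp)$, where $\tilde u(p)=(2\pi)^{-d/2}\int u(x)e^{-ipx}dx$, and boosts in the $x_1$-direction shift $\beta$.

Let $u$ be a test function supported in $\rho/\sqrt{5d}\le x_1\le3\rho$, $|x_\perp|\le3\rho$. Define
\[
Z_u(\zeta)(\beta,p_\perp):=2^{-1/2}\,\tilde u\big(\mu\sinh(\beta-\zeta),p_\perp\big),\qquad0\le{\rm Im}\,\zeta\le\pi .
\]
The first argument of $\tilde u$ lies in the closed lower half plane, where $|\tilde u(p)|\le C\|u\|_{C^{d+1}}(1+|p|)^{-d-1}$. Also $|\sinh(\beta-\zeta)|\ge|\sinh(\beta-{\rm Re}\,\zeta)|$. Hence $Z_u$ is a continuous $\K$-valued function on the strip, analytic in its interior, and bounded by $C\|u\|_{C^{d+1}}$.

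For real $t$, the vectors $Z_u(t)$ and $Z_u(t+i\pi)$ are boosts of the time zero vectors belonging to $u(x_1,x_\perp)$ and $u(-x_1,x_\perp)$, respectively. They are localized at points $(\pm x_1\sinh t,\pm x_1\cosh t,x_\perp)$ of Minkowski space, with $x\in{\rm supp}\,u$. For $|t|\le13$ these points are spacelike to both balls, because
\[
x_1e^{-|t|}>r,\qquad x_1e^{|t|}+3\rho<|x_*|-r .
\]
We apply locality to the real and imaginary parts of $u$. It shows that on the part $|{\rm Re}\,\zeta|\le13$ of both boundary lines, $Z_u(\zeta)$ lies in $\LL'+i\LL'$ and $\|Z_u(\zeta)\|_\LL\le C\|u\|_{C^{d+1}}$.

In polar coordinates in the $(x_1,\tau)$-plane, the definition of $\xi(h)$ reads
\[
\xi(h)=\int_0^\pi Z_{u_\vartheta}(i\vartheta)\,d\vartheta,\qquad u_\vartheta(x):=x_1\,h(x_1\sin\vartheta,\,x_1\cos\vartheta,\,x_\perp)\quad(x_1>0).
\]
Let $P_\vartheta$ be the harmonic measure on the boundary of the strip, seen from $i\vartheta$. For every integer $k\ge0$,
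\[
\xi(h)=\int_0^\pi d\vartheta\int e^{-k(\zeta-i\vartheta)^2}Z_{u_\vartheta}(\zeta)\,dP_\vartheta(\zeta).
\]
Let $\xi_k$ be the contribution from $|{\rm Re}\,\zeta|\le13$. The exponential has modulus at most $e^{k(\pi^2-({\rm Re}\,\zeta)^2)}$, so
\[
\|\xi_k\|_\LL\le Ce^{\pi^2k}\|h\|_{C^{d+1}},\qquad\|\xi(h)-\xi_k\|\le Ce^{(\pi^2-169)k}\|h\|_{C^{d+1}} .
\]
Thus $\xi(h)=\sum_kw_k$ with $w_0=\xi_0$ and $w_k=\xi_k-\xi_{k-1}$, and
\[
\|w_k\|_\LL^{15/16}\|w_k\|^{1/16}\le Ce^{(\pi^2-169/16)k}\|h\|_{C^{d+1}} .
\]
This is summable because $13>4\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
Let $|x_*|$ be as in Lemma \ref{one}. For $f\in\LL_1$ and $g\in\LL_2$, the product $\langle f,g\rangle$ is real, and
\begin{equation}\label{weyl}
\omega(W(f)W(g))=\omega(W(f+g))=e^{-\langle f,g\rangle}\,\omega(W(f))\,\omega(W(g)).
\end{equation}
Our task is to bring $\langle f,g\rangle$ into the form required in Proposition \ref{nuc}.

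Let $\Gamma$ be the Green's function of $D:=-\partial_\tau^2-\nabla^2+m^2$ on $\Rl^{1+d}$. To a vector \eqref{data} we associate the source $\Sigma_f:=f_0\,\delta(\tau)-if_1\,\delta'(\tau)$ and its potential
\[
\Phi_f:=\Gamma*\Sigma_f=e^{-|\tau|\varpi}\Big((2\varpi)^{-1}f_0+\tfrac i2\,{\rm sgn}(\tau)f_1\Big),
\]
which is smooth outside the support of $\Sigma_f$. We write $(\cdot\,,\cdot)$ for the bilinear pairing. The explicit formula for $\Phi_f$ shows that
\begin{equation}\label{pair}
(h,\Phi_f)=\langle\xi(\bar h),f\rangle+\langle f,\xi(h^-)\rangle,\qquad h^-(\tau,x):=h(-\tau,x).
\end{equation}
It also shows that for $f\in\LL_1$, $g\in\LL_2$,
\[
(\Sigma_f,\Phi_g)=\tfrac12(f_0,\varpi^{-1}g_0)+\tfrac12(f_1,\varpi g_1)=\langle f,g\rangle .
\]

Let $\chi_1$ be a test function which equals $1$ for $|X|\le\rho$ and vanishes for $|X|\ge2\rho$. Let $\chi_2$ be its translate by $X_*$, and $Q_i:=[D,\chi_i]$. Let $\Phi_1$ stand for either $\Phi_f$ or $\Phi_{f+g}$, and $\Phi_2$ for either $\Phi_g$ or $\Phi_{f+g}$. In both cases $D(\chi_1\Phi_1)=\Sigma_f+Q_1\Phi_1$. Hence $\Phi_f=-\Gamma*Q_1\Phi_1$ outside ${\rm supp}\,\chi_1$, and in the same way $\Phi_g=-\Gamma*Q_2\Phi_2$ outside ${\rm supp}\,\chi_2$. Therefore
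\[
\langle f,g\rangle=-(\Phi_f,Q_2\Phi_2)=(\Gamma*Q_1\Phi_1,Q_2\Phi_2)=\iint\Phi_1(X)\,\kappa(X,X')\,\Phi_2(X'+X_*)\,dX\,dX' .
\]
The kernel $\kappa$ arises from $\Gamma(X-X'-X_*)$ by applying the transpose of $Q_1$ in both variables. It is smooth and supported in $\rho\le|X|,|X'|\le2\rho$. It tends to zero uniformly, together with all its derivatives, as $|x_*|\to\infty$.

Fix a test function $\chi$ supported in $\rho/2<|X|<3\rho$ and equal to $1$ on $\rho\le|X|\le2\rho$. Put $h_n(X):=\chi(X)e^{inX/\rho}$ for $n\in\Zl^{1+d}$, and let $h_n'$ be the translate of $h_n$ by $X_*$. Expanding $\kappa$ in a Fourier series on $[-\pi\rho,\pi\rho]^{2+2d}$, we obtain
\begin{equation}\label{exp}
\langle f,g\rangle=\sum_{n,n'}\lambda_{nn'}\,(h_n,\Phi_1)\,(h'_{n'},\Phi_2),
\end{equation}
with
\begin{equation}\label{small}
\sum_{n,n'}|\lambda_{nn'}|\,(1+|n|)^{d+1}(1+|n'|)^{d+1}\longrightarrow0\qquad(|x_*|\to\infty).
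\end{equation}

We apply Proposition \ref{nuc} twice. First take $\Phi_1=\Phi_2=\Phi_{f+g}$ and $q(f+g):=\langle f,g\rangle$ on $\LL$. By \eqref{pair}, Lemma \ref{one} and \eqref{small}, the expansion \eqref{exp} satisfies the hypothesis with $N\to0$ as $|x_*|\to\infty$. By \eqref{weyl}, we have $\omega_q(AB)=\omega(A)\omega(B)$ for Weyl operators $A\in\A(\LL_1)$, $B\in\A(\LL_2)$. Both sides are separately normal, so this holds for all $A,B$ in these algebras. For effects $A,B$ and large $|x_*|$, the bound \eqref{rel} with $E=AB$ gives
\[
|\omega(A)\omega(B)-\omega(AB)|\le10^{-3}\,\omega(AB)^{7/8}.
\]

Secondly, consider the Fock space over $\K\oplus\K$, with vacuum state $\omega\otimes\omega$, and the real subspace $\LL_1\oplus\LL_2$. Take $\Phi_1=\Phi_f$, $\Phi_2=\Phi_g$ and $q(f\oplus g):=-\langle f,g\rangle$. The symplectic complement of $\LL_1\oplus\LL_2$ contains $\LL'\oplus\LL'$, so the bounds of Lemma \ref{one} remain valid in each summand, and again $N\to0$. This time $(\omega\otimes\omega)_q(A\otimes B)=\omega(AB)$. For large $|x_*|$, the bound \eqref{rel} with $E=A\otimes B$ gives
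\[
|\omega(AB)-\omega(A)\omega(B)|\le10^{-3}\,\big(\omega(A)\omega(B)\big)^{7/8}.
\]
These two estimates are \eqref{two}, and Lemma \ref{elem} completes the proof.
\end{proof}

\section{Conclusions}

We have shown that the vacuum violates the CHSH inequality between regions which are arbitrarily far apart, without any filtering or postselection. This holds for wedges in all theories with wedge duality and a unique vacuum. It also holds for large double cones whenever these generate the wedge algebras, in particular for the massive free scalar field singled out in \cite{KW}. The observables used are sensitive to excitations deep inside the wedges, and Theorem \ref{free} shows that large regions are indeed necessary. Two fixed double cones of the free theory stay entangled at all distances \cite{HC,VW}, but they cease to violate the inequality at a finite distance.

We have not tried to optimize the size of the violation or the distance $R_0$. Theorem \ref{free} concerns the CHSH inequality only and does not provide a local hidden variable model, so inequalities with more settings remain to be studied for bounded regions. Its proof also uses the free field structure. An extension to interacting theories would follow from the estimate \eqref{two}, and it would be interesting to know whether this estimate can be derived from a model independent nuclearity condition.

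\end{document}
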